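# The interface velocity in a glasslike binary fluid: resolution of the Benzi–Bertsch–Deangelis conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benzi, Bertsch and Deangelis conjectured an asymptotic formula for the interface velocity in a phase-field model with stiffness $\varepsilon+\phi^2$, and proved an averaged version. We prove the pointwise formula, at all but at most two times for each interface, provided the logarithm of the initial data converges in $L^1$. Without an extra hypothesis the conjecture is false, and we find the law that replaces it. We also derive an explicit system of ODEs for the interfaces on the time scale $|\log\varepsilon|$.

## 1. Introduction

### 1.1 Setting and known results

The model of [3] is $\phi_t=(\varepsilon+\phi^2)\phi_{xx}+\phi\phi_x^2+\frac12\phi(1-\phi^2)$. Following [2], put $u=U_\varepsilon(\phi)=2\int_0^\phi\sqrt{\varepsilon+v^2}\,dv$ and
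$$\Phi=U_\varepsilon^{-1},\quad D=\varepsilon+\Phi^2,\quad g=\frac{\Phi(1-\Phi^2)}{\sqrt D},\quad \beta(u)=\int_0^u\frac{dv}{D(v)},\quad L=|\log\varepsilon|.$$
Let $u_\varepsilon$ solve
$$u_t=D(u)\,(u_{xx}+g(u))\ \text{ in }(a,b)\times(0,\infty),\qquad -u(a,t)=u(b,t)=U_\varepsilon(1),\qquad u(\cdot,0)=u_{0\varepsilon}.$$
Throughout, $\varepsilon\to0$, possibly along a sequence, and we assume:

**(H)** The data $u_{0\varepsilon}\in C^\infty[a,b]$ satisfy the boundary conditions and converge uniformly to $u_0$. The function $u_0$ has finitely many zeros $x_1<\dots<x_k$ and changes sign at each.

The limit problem is
$$u_t=|u|u_{xx}+u(1-|u|),\qquad -u(a,t)=u(b,t)=1,\qquad u(\cdot,0)=u_0. \tag{1}$$
We use three results of [2], numbered as in its arXiv version.

* **(B1)** (Theorem 2.1.) Problem (1) has a unique continuous solution $u$ that vanishes exactly on the lines $x=x_i$ and is classical off them.
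* **(B2)** (Theorem 3.1.) If the zeros of $u_{0\varepsilon}$ are exactly the $x_i$, then $u_\varepsilon\to u$ uniformly on $[a,b]\times[0,T]$ for every $T$.
* **(B3)** (Theorem 3.2.) Fix $i$. The one-sided limits $A(t)=|u_x(x_i^-,t)|$ and $B(t)=|u_x(x_i^+,t)|$ exist for $t>0$. There is $t^+\in[0,\infty]$ such that $B=0$ on $(0,t^+)$, while $B$ is positive and continuous on $(t^+,\infty)$. The same holds for $A$, with a time $t^-$.

Suppose that $u_0$ is strictly increasing, $u_{0\varepsilon}'>0$ and $u_{0\varepsilon}(x_1)=0$. Let $\zeta_\varepsilon(t)$ be the zero of $u_\varepsilon(\cdot,t)$. The conjecture of [2] is
$$2\log\varepsilon\;\zeta_\varepsilon'(t)\longrightarrow B(t)-A(t). \tag{2}$$
(It is written there with a factor $1+o(1)$, which is equivalent when $A\ne B$.)

The best previous result is [2, Theorem 3.3]. It gives (2) with $\zeta_\varepsilon'$ replaced by the $d\beta$-average of the velocities of the level sets $\{u_\varepsilon=v\}$, $|v|\le\delta_\varepsilon$, for some $\delta_\varepsilon\to0$. Remark 7.1 of [2] also asserts weak $L^2_{\rm loc}$ convergence in (2) for $t>\max t^\pm$, using a uniform lower bound on $u_{\varepsilon x}$. Theorem 1(d) shows that this assertion needs an extra hypothesis. I know of no later progress on (2). The slow-motion results [4, 5] concern diffusivities that are nondegenerate or degenerate at the wells.

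### 1.2 New results

Fix a zero $x_i$. We need monotonicity only near it:

**(M)** $u_{0\varepsilon}'\neq0$ on a fixed interval $I=[x_i-r,x_i+r]\subset(a,b)$ containing no other zero of $u_0$.

For bounded $t$ and small $\varepsilon$, the function $u_\varepsilon(\cdot,t)$ then has exactly one zero $\zeta_\varepsilon(t)$ in $I$ (Lemmas 4 and 5). Put $\mathcal A(t)=\int_0^tA$ and $\mathcal B(t)=\int_0^tB$; these are finite by Lemma 4. Define the *defects* $m^\pm\in[0,\infty]$ by
$$m_\varepsilon^\pm(\delta)=\int_{I\cap\{\pm(x-\zeta_\varepsilon(0))>0\}}\log_+\frac{\delta}{\varepsilon+|u_{0\varepsilon}|}\,dx,\qquad m^\pm=\lim_{\delta\to0}\limsup_{\varepsilon\to0}m^\pm_\varepsilon(\delta).$$
By Vitali's theorem, $m^+=m^-=0$ is equivalent to:

**(P)** $\log|u_0|\in L^1(I)$, and $\log(\varepsilon+|u_{0\varepsilon}|)\to\log|u_0|$ in $L^1(I)$.

Condition (P) holds whenever $|u_{0\varepsilon}|\ge c|x-x_i|^n$ on $I$ for fixed $c,n>0$. In particular, (M) and (P) hold for $u_{0\varepsilon}=U_\varepsilon(\phi_0)$ if $\phi_0$ is a fixed smooth function with simple zeros.

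**Theorem 1.** *Assume (H) and (M).*

*(a) If (P) holds, then, locally uniformly for $t\in(0,\infty)\setminus\{t^+,t^-\}$,*
$$2\log\varepsilon\;\zeta_\varepsilon'(t)\to B(t)-A(t),\qquad |u_{\varepsilon x}(\zeta_\varepsilon(t),t)|\to\tfrac12\big(A(t)+B(t)\big). \tag{3}$$

*(b) More generally, if $m^\pm<\infty$, then $t_*=\min\{t\ge0:\mathcal B(t)\ge m^+,\ \mathcal A(t)\ge m^-\}$ is finite, and (3) holds locally uniformly on $(t_*,\infty)\setminus\{t^+,t^-\}$.*

*(c) Conversely, if $\log|u_0|\in L^1(I)$ and the second limit in (3) holds for a.e. $t>0$, then (P) holds.*

*(d) Let $u_0\in C^\infty[a,b]$ with $u_0'>0$, and let $0<\theta<1$. There are data $u_{0\varepsilon}$ satisfying all hypotheses of the conjecture such that, locally uniformly for $t>0$,*
$$2\log\varepsilon\;\zeta_\varepsilon'(t)\to\frac{2B(t)}{1+\theta}>B(t)-A(t).$$

Theorem 1 follows from a general law. Put
$$Z_{0\varepsilon}(y)=\Big|\int_{\zeta_\varepsilon(0)}^{\zeta_\varepsilon(0)+y/L}\beta(u_{0\varepsilon})\,dx\Big|.$$
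On any bounded interval these functions are eventually convex, with Lipschitz constant at most $1+o(1)$; see (6). Call a sequence $\varepsilon\to0$ *regular* if $Z_{0\varepsilon}$ converges locally uniformly to some $Z_0$, and $\limsup$ can be replaced by $\liminf$ in the definition of $m^\pm$. By a diagonal argument, every sequence has a regular subsequence. The limit $Z_0$ is convex, and $0\le Z_0(y)\le|y|$. Define
$$Z(y,t)=\max\big\{Z_0(y),\ \ y+\mathcal B(t)-m^+,\ \ -y+\mathcal A(t)-m^-\big\},\qquad z(t)=\inf_{y\in\mathbb R}Z(y,t).$$

**Theorem 2.** *Assume (H) and (M), and let the sequence be regular.*

*(a) On the open set $\{z>0\}$, the function $Z(\cdot,t)$ has a unique minimizer $Y(t)$, and $L(\zeta_\varepsilon(t)-\zeta_\varepsilon(0))\to Y(t)$. Both $Y$ and $z$ are differentiable at all but countably many points of this set. At each point $t$ of differentiability, and for all $t_\varepsilon\to t$,*
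$$L\zeta_\varepsilon'(t_\varepsilon)\to Y'(t),\qquad |u_{\varepsilon x}(\zeta_\varepsilon(t_\varepsilon),t_\varepsilon)|\to z'(t). \tag{4}$$

*(b) Suppose that $Z_0(y)>0$ for $y\ne0$, and that $z(t_2)=0$. Then (4) holds, with both limits equal to $0$, for every $t\in(0,t_2)$.*

Our last result concerns times at which the interfaces have moved a distance of order one. Let $\Delta=\{\xi\in\mathbb R^k:a<\xi_1<\dots<\xi_k<b\}$. Let $w_\xi$ be the stationary solution of (1) with zeros $\xi_j$, so that $|w_\xi|''=|w_\xi|-1$ off the zeros. On the $k+1$ successive intervals, the modulus of its slope at an adjacent zero is
$$\kappa_0=\coth(\xi_1-a),\qquad \kappa_j=\tanh\frac{\xi_{j+1}-\xi_j}{2}\quad(0<j<k),\qquad \kappa_k=\coth(b-\xi_k).$$
Let $\xi:[0,\tau_c)\to\Delta$ be the maximal solution of
$$\dot\xi_j=F_j(\xi):=\tfrac12(\kappa_{j-1}-\kappa_j),\qquad \xi_j(0)=x_j. \tag{5}$$

**Theorem 3.** *Assume (H).*

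*(a) $u_\varepsilon(\cdot,L\tau)\to w_{\xi(\tau)}$ uniformly on $[a,b]$, locally uniformly for $\tau\in(0,\tau_c)$.*

*(b) Suppose either that $u_{0\varepsilon}'>0$ on $[a,b]$, or that (M) holds and $m^\pm<\infty$ at every zero. Then, for $\tau$ in a compact subset of $(0,\tau_c)$ and small $\varepsilon$, the function $u_\varepsilon(\cdot,L\tau)$ has exactly $k$ zeros. As functions of $\tau$, they converge to $\xi$ in $C^1_{\rm loc}(0,\tau_c)$.*

Thus on the slow time scale the conjectured law holds for *all* the data in the conjecture. For $k=1$ we have $\tau_c=\infty$ and $\xi(\tau)\to(a+b)/2$.

We make no claim about (3) at the times $t^\pm$, where (B3) allows $A$ or $B$ to jump. Theorem 2 does not cover times with $z(t)=0$ when $Z_0$ vanishes on an interval.

**Method.** We use the hodograph transformation and the variable $\beta$, both of which appear in [2]. The key step is a one-sided estimate in the spirit of Aronson and Bénilan [1], for the slope as a function of the level and uniform in $\varepsilon$. It lets us differentiate a limit formula obtained by integrating in time, as in the Baiocchi–Duvaut treatment of the Stefan problem. We also use Alexandrov reflection, Bernstein's method, and standard estimates for uniformly parabolic equations [6].

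## 2. Preliminaries

Constants $C$ are independent of $\varepsilon$, which is always taken small. Put $f=Dg$. Primes on $D,f,g$ denote derivatives in $u$. Direct computation gives
$$D'=\frac{\Phi}{\sqrt D},\quad f'=\frac{1-3\Phi^2}{2}+\frac{\Phi^2(1-\Phi^2)}{2D},\quad D\Big(\frac{\Phi^2}{D}\Big)'=\frac{\varepsilon D'}{D},\quad D=\varepsilon\cosh^2\frac\beta2,\quad \Phi^2\le|u|\le2D.$$
Hence, for bounded $u$,
$$|D'|\le1,\qquad |g|+|f'|+D|f''|\le C,\qquad D\le\varepsilon e^{|\beta|},\qquad \Big||\beta(u)|-\log\Big(1+\frac{|u|}\varepsilon\Big)\Big|\le\log4. \tag{6}$$
In particular, $\beta(\delta)=L+O(1)$ for fixed $\delta>0$. The function $G(s)=\int_0^s\beta^{-1}$ satisfies
$$G(0)=G'(0)=0,\qquad G''=D,\qquad 0\le G(\beta(u))\le2|u|. \tag{7}$$

Where $u_{\varepsilon x}>0$, we can use $s=\beta(u_\varepsilon)$ as the space variable, so that $\partial_s=D\partial_u$. Let $X(s,t)$ be the position of the level $s$, and let $p(s,t)$ be the value of $u_{\varepsilon x}$ there. Since $X_t=-u_{\varepsilon t}/u_{\varepsilon x}$ and $u_{\varepsilon xx}=pp_s/D$,
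$$X_s=\frac Dp,\qquad X_t=-p_s-gX_s. \tag{8}$$
The identity $X_{st}=X_{ts}$ gives
$$p_t=\frac{p^2}{D}p_{ss}-gp_s+f'p. \tag{9}$$
By reflection, (9) also holds for $p=|u_{\varepsilon x}|$ where $u_{\varepsilon x}<0$.

**Lemma 4.** *Assume (H) and fix $T$. On $[a,b]\times(0,T]$ we have $|u_{\varepsilon x}|\le Ct^{-1/2}$, and $u_\varepsilon\to u$ uniformly. All derivatives converge on compact subsets of $([a,b]\setminus\{x_1,\dots,x_k\})\times(0,T]$.*

*Proof.* Comparison with constants gives $|u_\varepsilon|\le C$.

*Comparison data.* Fix a small $h>0$. On the intervals $|x-x_i|\le3h$ choose smooth functions $v^-<u_0<v^+$, each with exactly one zero per interval, simple and at distance $h$ from $x_i$. Take a smooth cutoff $0\le\chi\le1$, supported in these intervals and equal to $1$ where $|x-x_i|\le2h$. Set
$$u_{0\varepsilon}^\pm=(1-\chi)u_{0\varepsilon}+\chi v^\pm. \tag{10}$$
Then $u_{0\varepsilon}^-\le u_{0\varepsilon}\le u_{0\varepsilon}^+$, and (B2) applies to $u_{0\varepsilon}^\pm$. Since $h$ is arbitrary, comparison shows that on compact sets avoiding the lines $x=x_i$, the function $u_\varepsilon$ has the sign of $u_0$ and is bounded away from zero. The equation is uniformly parabolic on such sets.

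*Gradient bound.* Near $b$ we have $D\ge c>0$, and $f(U_\varepsilon(1))=0$. The concave barrier $Ce^{Ct}\operatorname{erf}\big((b-x)/\sqrt{4ct}\big)$ therefore bounds $|u_\varepsilon-U_\varepsilon(1)|$ there. This gives $|u_{\varepsilon x}|\le Ct^{-1/2}$ at $b$, and likewise at $a$.

By (7), we can choose a constant $K$ such that $\Pi=K-G\ge1$ on the range of $\beta(u_\varepsilon)$. For a large constant $N$, the function $\bar p=Nt^{-1/2}\Pi(s)$ satisfies
$$\bar p_t-\frac{\bar p^2}{D}\bar p_{ss}+g\bar p_s-f'\bar p=Nt^{-3/2}\Big[N^2\Pi^2-\frac\Pi2-t(gG'+f'\Pi)\Big]>0.$$
The inequality $|u_{\varepsilon x}|<\bar p(\beta(u_\varepsilon),t)$ holds at $x=a,b$ and, for each fixed $\varepsilon$, for small $t$. At a first point of equality we would have $u_{\varepsilon x}\ne0$, so (9) would hold nearby. This contradicts the strict inequality above.

*Convergence.* The diffusivity and the reaction term are bounded. Comparison with
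$$u_\varepsilon(x_0,t_0)\pm\big(\eta+K(x-x_0)^2+K'(t-t_0)\big)$$
therefore turns equicontinuity in $x$ into equicontinuity in $(x,t)$, both at $t_0=0$ and for $t_0>0$. Parabolic estimates give compactness of all derivatives away from the lines $x=x_i$ and from $t=0$. Every subsequential limit has the properties in (B1), and so equals $u$. ∎

In the rest of this section and in Sections 3–5, assume (M) and fix $T$. By the symmetry $u\mapsto-u$, we may assume $u_{0\varepsilon}'>0$ on $I$.

**Lemma 5.** *We have $u_{\varepsilon x}>0$ for $|x-x_i|\le r/8$ and $0\le t\le T$. Also $u_x>0$ for $0<|x-x_i|<r/8$ and $0<t\le T$.*

*Proof.* For $|x_0-x_i|\le r/8$, consider $v(x,t)=u_\varepsilon(x_0+x,t)-u_\varepsilon(x_0-x,t)$ on $0<x<r/2$. It solves a linear homogeneous parabolic equation and vanishes at $x=0$. It is positive at $t=0$ and, by Lemma 4, at $x=r/2$. The maximum principle and Hopf's lemma give $u_{\varepsilon x}(x_0,t)>0$.

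Hence $u_x\ge0$ in the stated region. If $u_x$ vanished at a point there, the strong maximum principle would make $u(\cdot,t)$ constant on one side of $x_i$. This contradicts (B1). ∎

Choose $0<\delta_0\le\frac12$ with $|u(x_i\pm r/8,t)|>\delta_0$ on $[0,T]$, and put $S=\beta(\delta_0)$. Then $X$ and $p>0$ are smooth on the strip $|s|\le S$, $0\le t\le T$. On this strip $g$ has the sign of $s$, $|g|\le1$ and $0\le D'g\le1$.

We measure $X$ from $\zeta_\varepsilon(0)$. By (8),
$$X(0,t)=\zeta_\varepsilon(t)-\zeta_\varepsilon(0),\qquad \zeta_\varepsilon'(t)=-p_s(0,t). \tag{11}$$
Lemmas 4 and 5 show that $p,p_s,p_t$ are uniformly bounded on the sides $s=\pm S$, for $t$ bounded away from $0$. With (B3) and dominated convergence, they also give
$$\sup_{|s|\le\beta(\delta),\ t\le T}|X|\to0,\qquad \int_0^tp(\beta(\delta),\cdot)\to\mathcal B(t),\qquad\int_0^tp(-\beta(\delta),\cdot)\to\mathcal A(t), \tag{12}$$
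when first $\varepsilon\to0$ and then $\delta\to0$.

## 3. The one-sided estimate

**Lemma 6.** *Let $0<t_0<T$. For $|s|\le S$ and $t_0\le t\le T$,*
$$|p_s|\le C,\qquad p_t\ge-C,\qquad p_{ss}\ge-\frac{CD}{p^2}. \tag{13}$$
*Moreover, for a suitable $C$, the function $\hat p=\max\{p,L^{-4}\}+C\sqrt\varepsilon L^8s^2$ is convex in $s$ on $|s|\le L/2$.*

*Proof.* Put $q=p_s$ and
$$\mathcal Mv=v_t-\Big(\frac{p^2}{D}v_s\Big)_s+gv_s.$$
From (8), and by differentiating (9) in $s$,
$$\mathcal MX=-2q,\qquad \mathcal Mq=D'g\,q+Df''p. \tag{14}$$
Therefore $H=X+2(t-t_0/4)q$ satisfies
$$\mathcal MH=D'g\,(H-X)+2(t-t_0/4)Df''p=D'g\,H+O(1)$$
for $t_0/4\le t\le T$. It is uniformly bounded on the parabolic boundary, so the maximum principle gives $|H|\le C$. Hence $|q|\le C$ for $t\ge t_0/2$.

Next let $J=-p_t$. Differentiate (9) in $t$, and use (9) to eliminate $p_{ss}$:
$$J_t-\frac{p^2}{D}J_{ss}+gJ_s=\frac Jp\big(-2J-f'p+2gq\big).$$
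Choose $C_1$ with $p\le C_1$ and $|f'p-2gq|\le C_1$ for $t\ge t_0/2$. Wherever $J\ge C_1$, the right side is at most $-J^2/C_1$. Let $C_2\ge C_1$ bound $J$ on the sides $s=\pm S$, and put
$$\bar J=C_2+\frac{C_1}{t-t_0/2}.$$
Since $\bar J'>-\bar J^2/C_1$, there can be no first point at which $J=\bar J$. This proves the second inequality in (13). The third follows from (9).

For $|s|\le L/2$ we have $D\le\sqrt\varepsilon$. Near a point where $p>L^{-4}/2$, the function $\hat p$ is therefore a maximum of two convex functions. Near any other point it is a convex quadratic. ∎

The quadratic term in $\hat p$ and its derivative are both $o(1/L)$ on $|s|\le L/2$.

## 4. The time-integrated problem

In Sections 4 and 5 the sequence is regular. Define
$$\Gamma(s,t)=\int_0^sX(s',t)\,ds'-\int_0^tp(0,t')\,dt'.$$
By (8),
$$\Gamma_{ss}=\frac Dp>0,\qquad\Gamma_t=-p-\rho,\qquad 0\le\rho:=\int_0^sgX_s\,ds'\le|X(s,t)-X(0,t)|. \tag{15}$$
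Consider the Legendre transform
$$Z_\varepsilon(y,t)=\max_{|s|\le S}\big(sy/L-\Gamma(s,t)\big).$$
It is convex in $y$ and nondecreasing in $t$.

Fix $y$ and $\delta\le\delta_0$. By Lemma 4, $\pm X(\pm\beta(\delta),t)$ is bounded below by a positive constant. For small $\varepsilon$ the maximum is thus attained in $|s|<\beta(\delta)$, at the point where $X=y/L$. Differentiating in $y$ shows that $Z_\varepsilon(y,0)=Z_{0\varepsilon}(y)$. Also, for $|\sigma|\le\frac12$,
$$\min_y\big(Z_\varepsilon(y,t)-\sigma y\big)=-\Gamma(L\sigma,t),\quad\text{attained at } y=LX(L\sigma,t). \tag{16}$$

**Proposition 7.** *$Z_\varepsilon(y,t)\to Z(y,t)$ for all $y\in\mathbb R$ and $t\in[0,T]$.*

*Proof.* By Fubini's theorem,
$$\Gamma(\pm\beta(\delta),0)=\int_{I\cap\{0<\pm u_{0\varepsilon}<\delta\}}\big(\beta(\delta)-|\beta(u_{0\varepsilon})|\big)\,dx.$$
By (6), this differs from $m_\varepsilon^\pm(\delta)$ by at most a constant times the length of the domain of integration. Hence (12) and (15) give
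$$-\Gamma(\beta(\delta),t)\to\mathcal B(t)-m^+,\qquad-\Gamma(-\beta(\delta),t)\to\mathcal A(t)-m^-. \tag{17}$$
Here one takes either $\liminf$ or $\limsup$ as $\varepsilon\to0$, and then lets $\delta\to0$.

Monotonicity gives $Z_\varepsilon(y,t)\ge Z_{0\varepsilon}(y)$. Taking $s=\pm\beta(\delta)$ in the definition of $Z_\varepsilon$ and using (17), we obtain $\liminf Z_\varepsilon\ge Z$.

For the upper bound, fix $\eta>0$. On $|s|\le\beta(\delta)$, $0\le t'\le t$, consider
$$R(s,t')=\frac{sy}L-\Gamma(s,t')+\frac{G(s)}\eta-2\eta t'.$$
Suppose that $R$ has a maximum off the parabolic boundary. There $0\ge R_{ss}=D(1/\eta-1/p)$, so $p\le\eta$. Also $0\le R_{t'}=p+\rho-2\eta$, so $\rho\ge\eta$. By (12) and (15), this is impossible for small $\delta$ and $\varepsilon$.

The maximum therefore lies on the parabolic boundary. Since $-\Gamma$ increases in time, (7) yields
$$Z_\varepsilon(y,t)\le\max\Big\{Z_{0\varepsilon}(y),\ \max_\pm\Big(\pm\frac{\beta(\delta)}Ly-\Gamma(\pm\beta(\delta),t)\Big)\Big\}+\frac{2\delta}\eta+2\eta t.$$
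Let $\varepsilon\to0$, then $\delta\to0$, and then $\eta\to0$. ∎

Taking $t=0$ gives
$$Z_0(y)\ge\pm y-m^\pm. \tag{18}$$

## 5. Proof of Theorem 2

We use three elementary facts about pointwise convergent convex functions on an open interval:

* The convergence is locally uniform.
* If the limit has a unique minimizer, then minimizers and minimum values converge.
* If the limit is differentiable at $t$, then one-sided derivatives at any points $t_\varepsilon\to t$ converge to its derivative.

### Part (a)

The function $z$ is continuous, nonnegative and nondecreasing. Let $z(t)>0$, and take $T>t$.

Since $Z_0$ is convex and $Z_0(0)=0$, there is $c\in(0,\frac12)$ such that its one-sided derivatives have modulus greater than $c$ wherever $Z_0\ge z(t)/2$. For $t'$ near $t$, all one-sided derivatives of $Z(\cdot,t')$ therefore have modulus greater than $c$. As $Z(\cdot,t')$ is convex and nonnegative, it has a unique minimizer $Y(t')$. The same point is the unique minimizer of $Z(y,t')-\sigma y$ for $|\sigma|\le c$.

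By (16) and Proposition 7, $LX(0,t')\to Y(t')$. Using also (12) and (15),
$$\int_t^{t'}p(L\sigma,\cdot)\longrightarrow\big[z-\sigma Y\big]_t^{t'}\qquad(|\sigma|\le c).$$
By (13), the left side becomes convex in $t'$ after adding $Ct'^2$. So does the right side. Hence $z$ and $Y$ are differentiable off a countable set. If $t$ is a point of differentiability and $t_\varepsilon\to t$, then
$$p(L\sigma,t_\varepsilon)\to z'(t)-\sigma Y'(t)\ge0\qquad(|\sigma|\le c). \tag{19}$$
Taking $\sigma=0$ gives the second limit in (4).

We claim that $z'(t)>0$. Otherwise (19) gives $z'(t)=Y'(t)=0$. Suppose that the affine function $y+\mathcal B(t)-m^+$ attains the maximum defining $Z$ at $y=Y(t)$. The inequality $z(t')\ge Y(t')+\mathcal B(t')-m^+$ is then an equality at $t'=t$. It follows that $\mathcal B(t')-\mathcal B(t)=o(t'-t)$ as $t'\downarrow t$. By (B3), $\mathcal B(t)=0$, so by (18) this affine function lies below $Z_0$.

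The same argument applies to the other affine function. Thus $Z(\cdot,t)=Z_0$ near $Y(t)$. Then $Y(t)$ minimizes $Z_0$, and $z(t)=0$. This contradiction proves the claim.

Consequently $p(0,t_\varepsilon)>L^{-4}$, and the convex function $\sigma\mapsto\hat p(L\sigma,t_\varepsilon)$ has derivative $Lp_s(0,t_\varepsilon)$ at $0$. By (19), this derivative tends to $-Y'(t)$. Now (11) gives the first limit in (4).

### Part (b)

*Step 1: smallness of $X$ and $p$.* The hypotheses imply $Z(0,t_2)=0$, so $\mathcal B(t_2)\le m^+$. Fix $0<t_1<t_2$. By (B3), either $\mathcal B(t_1)=0$ or $\mathcal B(t_1)<m^+$. The same holds for $\mathcal A$ and $m^-$. By (18), there is $y_0>0$ such that
$$Z(y,t)=Z_0(y)\qquad\text{for }|y|\le y_0,\ t\le t_1.$$

Let $0<\eta<y_0$, and choose $0<\theta\le\frac14$ with $2\theta\eta<\min Z_0(\pm\eta)$. For small $\varepsilon$ and all $t\le t_1$,
$$Z_\varepsilon(\pm\eta,t)-2\theta\eta\ge Z_{0\varepsilon}(\pm\eta)-2\theta\eta>Z_\varepsilon(0,t_1)\ge Z_\varepsilon(0,t).$$
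By (16) and convexity,
$$|X(s,t)|\le\eta/L\qquad\text{for }|s|\le2\theta L,\ t\le t_1. \tag{20}$$

For $\sigma=\pm2\theta$, the minimum values in (16) at times $0$ and $t_1$ have the same limit. So $\int_0^{t_1}p(\pm2\theta L,\cdot)\to0$ by (15). Fix $[t_a,t_b]\subset(0,t_1)$, of length at most $\frac12$ and independent of $\eta$. Since $p_t\ge-C$, we get $p(\pm2\theta L,\cdot)\to0$ uniformly on $[t_a,t_b]$. As $\hat p$ is convex and nonnegative, it follows that, uniformly for $|s|\le\theta L$ and $t\in[t_a,t_b]$,
$$p=o(1),\qquad\text{and}\qquad q=p_s=o(1/L)\ \text{ wherever }p\ge L^{-3}. \tag{21}$$

*Step 2: the region where $p\le L^{-3}$.* On the compact set $\Sigma=\{|s|\le\theta L,\ t_a\le t\le t_b,\ p\le L^{-3}\}$, consider
$$\Theta=(t-t_a)q+X+Lp-\chi(s),\qquad\chi(s)=Ks^2/L^2.$$
Since $|q|\le C$, we can choose $K$ independent of $\varepsilon$ so that $\Theta<0$ where $|s|=\theta L$. We claim that $\Theta\le3\eta/L$ on $\Sigma$.

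Otherwise, (20) gives $(t-t_a)q>\eta/L$ at a maximum point. At this point $t>t_a$, $|s|<\theta L$ and $q>\eta/L$. Also $p<L^{-3}$, by (21). Hence $\mathcal M\Theta\ge0$ there.

On the other hand,
$$\Big(\frac{p^2}D\Big)_s=\frac pD(2q-D'p),\qquad \mathcal Mp=f'p-\Big(\frac{p^2}D\Big)_sq.$$
Together with (14), this gives
$$\mathcal M\Theta=-q+(t-t_a)(D'gq+Df''p)+Lf'p-g\chi'-\frac pD\Big[(2q-D'p)(Lq-\chi')-p\chi''\Big].$$
At the maximum point, $2q-D'p\ge\eta/L$, $Lq-\chi'\ge\eta/2$ and $p\chi''\le2KL^{-5}$. So the bracket is positive. Moreover $g\chi'\ge0$ and $(t-t_a)D'g\le\frac12$. Therefore $\mathcal M\Theta\le-q/2+CL^{-2}<0$, a contradiction.

The claim, (20) and (21) give $(t-t_a)q(0,t)\le4\eta/L$ on $[t_a,t_b]$. The symmetry $(s,X)\mapsto(-s,-X)$ gives the same bound for $-q$. Since $\eta$, $[t_a,t_b]$ and $t_1$ are arbitrary, $Lq(0,\cdot)\to0$ locally uniformly on $(0,t_2)$. With (11) and (21), this proves (b). ∎

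## 6. Proof of Theorem 1

**Lemma 8.** *Let $w=w_{(x_1,\dots,x_k)}$.*

*(i) If $\log|u_0|\in L^1(I)$, then $\mathcal A(t),\mathcal B(t)\to\infty$ as $t\to\infty$.*

*(ii) If $\Lambda^{-1}\le u_0/w\le\Lambda$, then $\Lambda^{-1}\le u/w\le\Lambda$ for all $t$. In particular $t^\pm=0$. Moreover,*
$$\|u(\cdot,t)-w\|_{W^{1,\infty}}\le Ce^{-t/2}\qquad(t\ge1),$$
*where $C$ depends only on $\Lambda$ and on a compact subset of $\Delta$ containing $(x_1,\dots,x_k)$.*

*Proof.* By symmetry we work where $u>0$. There $(\log u)_t=u_{xx}+1-u$.

(i) Translate $x_i$ to $0$ and let $\psi=\sinh(r-x)$. Multiply the equation by $\psi$, integrate over $(h,r)\times(0,t)$, and let $h\to0$, using $|u_x|\le C_Tt^{-1/2}$. This gives
$$\int_0^r\psi\log u(\cdot,t)-\int_0^r\psi\log u_0=\int_0^tu(r,\cdot)+t(\cosh r-1)-\mathcal B(t)\sinh r.$$
The left side is bounded above uniformly in $t$, so $\mathcal B\to\infty$. The argument for $\mathcal A$ is the same.

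(ii) Let $\lambda_\pm'=\lambda_\pm(1-\lambda_\pm)$ with $\lambda_\pm(0)=\Lambda^{\pm1}$. For $h>0$ put $v_\pm=\lambda_\pm(t)(w\pm h)$. Wherever $v_\pm>0$,
$$(\log v_\pm)_t-(v_\pm)_{xx}-1+v_\pm=\pm\lambda_\pm h.$$
On the parabolic boundary of each component of $\{u>0\}$ we have $v_-<u<v_+$. The displayed identity excludes a first interior contact. Letting $h\to0$ gives $\lambda_-\le u/w\le\lambda_+$, and hence $|u-w|\le\Lambda e^{-t}|w|$.

Let $x_0$ be at distance $d$ from the set of zeros, and let $t_0\ge1$. The function $d^{-1}u(x_0+dx,\,t_0+dt)$ is bounded and solves a uniformly parabolic equation on a cylinder of fixed size. Interior estimates, or boundary estimates near $a$ and $b$, give $|u_{xx}|\le C/d$. Interpolating with $|u-w|\le Cde^{-t}$ gives $|u_x-w'|\le Ce^{-t/2}$. ∎

**Lemma 9.** *Assume (H) and (M). Suppose that, for some $t$ with $\mathcal A(t),\mathcal B(t)>0$,*
$$\liminf_{\varepsilon\to0}\int_0^tp(0,\cdot)\ge\bar z:=\tfrac12\big(\mathcal A(t)+\mathcal B(t)\big).$$
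*Then (P) holds.*

*Proof.* It suffices to show that $m^\pm=0$ along every regular subsequence. By (16) and Proposition 7, $Z(\cdot,t)\ge\bar z$. At $\bar y=\frac12(\mathcal A(t)-\mathcal B(t))$, the three functions defining $Z$ take the values
$$Z_0(\bar y)\le|\bar y|<\bar z,\qquad\bar z-m^+,\qquad\bar z-m^-.$$
If $m^+>0$, all three are below $\bar z$ slightly to the right of $\bar y$. If $m^->0$, the same is true slightly to the left. Both cases are impossible. ∎

**Proof of (a) and (b).** Part (a) is the case $t_*=0$ of (b). If $m^\pm<\infty$, Fatou's lemma gives $\log|u_0|\in L^1(I)$. So $t_*<\infty$ by Lemma 8(i).

Let $t_\varepsilon\to t\in(t_*,\infty)\setminus\{t^\pm\}$. Since $A$ and $B$ are continuous at $t$, it suffices to identify the limits at the times $t_\varepsilon$ along regular subsequences. Passing to a subsequence does not increase $m^\pm$. After time $t_*$, the maximum of the two affine functions in $Z$ is therefore at least $|y|\ge Z_0(y)$. Thus
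$$Y=\tfrac12(\mathcal A-\mathcal B+m^+-m^-),\qquad z=\tfrac12(\mathcal A+\mathcal B-m^+-m^-).$$
If $z(t)>0$, Theorem 2(a) gives (3), because $\log\varepsilon=-L$.

If $z(t)=0$, then $\mathcal B=m^+$ and $\mathcal A=m^-$ throughout $[t_*,t]$. By (B3), $t<\min t^\pm$ and $m^\pm=0$. Then $Z_0(y)=|y|$ by (18), and $z$ vanishes slightly beyond $t$. Theorem 2(b) gives (3).

**Proof of (c).** By Lemma 4 and dominated convergence, $\int_0^tp(0,\cdot)\to\frac12(\mathcal A(t)+\mathcal B(t))$ for every $t$. Apply Lemmas 8(i) and 9.

**Proof of (d).** Translate $x_1$ to $0$. Choose a smooth function $\gamma_\varepsilon$, nonincreasing for $x<0$ and nondecreasing for $x>0$, such that
$$\gamma_\varepsilon=\varepsilon^{1-\theta}\ \text{ on }[-L^{-1/2},0],\qquad\gamma_\varepsilon=1\ \text{ outside }[-2L^{-1/2},\varepsilon].$$
Set $u_{0\varepsilon}=U_\varepsilon(1)\gamma_\varepsilon u_0$. Since $\gamma_\varepsilon'u_0\ge0$, we have $u_{0\varepsilon}'>0$. These data vanish at $0$, have the correct boundary values, and converge uniformly to $u_0$.

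For each $\delta$ we have $m_\varepsilon^-(\delta)\ge L^{-1/2}\big((1-\theta)L-C_\delta\big)\to\infty$. Also $m^+=0$, because $\log|u_0|$ is integrable and $[0,\varepsilon]$ contributes $O(\varepsilon L)$. By (6), $\beta(u_{0\varepsilon}(y/L))/L$ tends to $1$ for $y>0$ and to $-\theta$ for $y<0$. So the family is regular, and
$$Z(y,t)=\max\{-\theta y,\ y+\mathcal B(t)\},\qquad Y=-\frac{\mathcal B}{1+\theta},\qquad z=\frac{\theta\mathcal B}{1+\theta}.$$
By Lemma 8(ii) and (B3), $B$ is positive and continuous on $(0,\infty)$. Theorem 2(a) gives the result. ∎

If $x_1<(a+b)/2$, Lemma 8(ii) gives $A>B$ for large $t$. In this example the interface then moves in the direction opposite to the conjectured one.

## 7. Proof of Theorem 3

Here $\zeta_\varepsilon$ denotes the vector of zeros. Call $v\in C^1[a,b]$ *$N$-good* if it has exactly $k$ zeros and $N^{-1}\le|v|+|v'|\le N$.

**Lemma 10.** *Assume (H). Suppose that at every zero (M) holds, $m^\pm<\infty$, and $t>\max\{t_*,t^+,t^-\}$. Suppose also that $2/N\le|u|+|u_x|\le N/2$ at time $t$, off the zeros. If $t_\varepsilon\to t$, then $u_\varepsilon(\cdot,t_\varepsilon)$ is $N$-good for small $\varepsilon$.*

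*Proof.* By Lemma 4, it suffices to consider $|s|\le\beta(\delta)$ near each zero, for one small $\delta$. We suppress the time $t_\varepsilon$.

Since $A(t),B(t)\ge2/N$, Theorem 1(b) and (11) give $p(0)+sp_s(0)\ge2/N-o(1)$ on this interval. As long as $p\ge1/N$ between $0$ and $s$, (13) and (7) give
$$p(s)\ge p(0)+sp_s(0)-CN^2G(s)\ge2/N-o(1)-2CN^2\delta.$$
For small $\delta$, continuity therefore yields $p>1/N$ on the whole interval. Then $p+CN^2G$ is convex there, so
$$p\le\max_\pm p(\pm\beta(\delta))+2CN^2\delta\le N/2+o(1)+2CN^2\delta<N-\delta.\qquad∎$$

Fix $0<\bar\tau<\tau_c$ and a compact neighbourhood $\mathcal K\subset\Delta$ of $\xi([0,\bar\tau])$. Choose $N$ with $3/N\le|w_\xi|+|w_\xi'|\le N/3$ for all $\xi\in\mathcal K$.

**Step 1: restarting.** Let $t_\varepsilon$ be arbitrary times at which $v=u_\varepsilon(\cdot,t_\varepsilon)$ is $N$-good, with zeros in $\mathcal K$. Then $|v'|\ge1/(2N)$ wherever $|v|\le1/(2N)$. In particular this holds within distance $1/(2N^2)$ of each zero. If $d(x)$ is the distance to the zeros, it follows that
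$$\frac{\min\{1,d\}}{2N}\le|v|\le Nd.$$
Along subsequences, these functions are therefore initial data satisfying (H), (M) and (P). Their limits satisfy the hypothesis of Lemma 8(ii), with $\Lambda$ depending only on $N$ and $\mathcal K$.

Lemmas 4, 8 and 10 and Theorem 1(a) now give constants $T_0$ and $C$, depending only on $N$ and $\mathcal K$, with two properties:

* **(R1)** For small $\varepsilon$, the solution is $N$-good throughout $[t_\varepsilon+T_0,t_\varepsilon+T_0+1]$.
* **(R2)** For each fixed $T\ge1$, at time $t_\varepsilon+T$ we have
$$|L\zeta_\varepsilon'-F(\zeta_\varepsilon)|+\|u_\varepsilon-w_{\zeta_\varepsilon}\|_\infty\le Ce^{-T/2}+o(1).$$

**Step 2: data with (M) and finite defects at every zero.** By Lemma 8(i) and (B3), all one-sided slopes of $u$ are nonzero at some time. At that time $u/w_{\xi(0)}$ lies between two positive constants. Lemmas 8(ii) and 10 then give $T_1$ such that, for every fixed $T>T_1$ and small $\varepsilon$, the solution is $N$-good on $[T_1,T]$.

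Let $T_\varepsilon\le L\bar\tau$ be the largest time such that, throughout $[T_1,T_\varepsilon]$, the solution is $N$-good with zeros in $\mathcal K$. Then $T_\varepsilon\to\infty$. By (R1) with $t_\varepsilon=T_\varepsilon-T_0$, the solution stays $N$-good until $T_\varepsilon+1$. So either $T_\varepsilon=L\bar\tau$ or $\zeta_\varepsilon(T_\varepsilon)\in\partial\mathcal K$.

The restart times are arbitrary, so the estimate in (R2) holds uniformly on $[T_1+T,T_\varepsilon]$. On the fixed interval $[0,T_1+T]$, we have $\zeta_\varepsilon\to\xi(0)$ uniformly. Apply Gronwall's inequality in the variable $\tau=t/L$, let $\varepsilon\to0$, and then let $T\to\infty$. This gives
$$\sup_{0\le\tau\le T_\varepsilon/L}|\zeta_\varepsilon(L\tau)-\xi(\tau)|\to0.$$
The zeros therefore do not reach $\partial\mathcal K$, and $T_\varepsilon=L\bar\tau$. Using (R2) again proves (a) and (b) for these data.

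**Step 3: part (a) in general.** The comparison data (10) satisfy (M) and (P) at every zero, so Step 2 applies to them. Their solutions enclose $u_\varepsilon$. As $h\to0$, the corresponding solutions of the system in (5) converge to $\xi$ uniformly on $[0,\bar\tau]$. Since $w_\xi$ depends continuously on $\xi$, part (a) follows.

**Step 4: part (b) for increasing data.** Here $k=1$, and $u_{\varepsilon x}>0$ for all times by the maximum principle. We show that (P) holds after a suitable restart. Put $E(t)=\int_a^b|\beta(u_\varepsilon)|\,dx$. Then
$$E'(t)=u_{\varepsilon x}(a,t)+u_{\varepsilon x}(b,t)+\int_a^b|g(u_\varepsilon)|\,dx-2p(0,t). \tag{22}$$

Fix $0<\tau_1<\tau_2$. By (a) and (6), $E/L\to b-a$ uniformly on $[L\tau_1,L\tau_2]$. Averaging over unit time intervals, we find $t_\varepsilon\in[L\tau_1,L\tau_2]$ with
$$E(t_\varepsilon+1)-E(t_\varepsilon)\le o(1).$$
Pass to a subsequence with $t_\varepsilon/L\to\tau_0$. By (a), the data $u_\varepsilon(\cdot,t_\varepsilon)$ satisfy (H) and (M). Their limit solution is the stationary function $w=w_{\xi(\tau_0)}$, whose slopes $A,B$ are positive constants. Integrating $|w|''=|w|-1$ on both sides of the zero gives
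$$w'(a)+w'(b)+\int_a^b(1-|w|)\,dx=A+B.$$
Integrate (22) over $[t_\varepsilon,t_\varepsilon+1]$ and apply Lemma 4 to the restarted solutions. We obtain
$$\liminf_{\varepsilon\to0}\int_{t_\varepsilon}^{t_\varepsilon+1}p(0,\cdot)\ge\tfrac12(A+B).$$
By Lemma 9, the restarted data satisfy (P). Step 2 now gives the convergence in (b) on compact subsets of $(\tau_2,\infty)$. The limit does not depend on the subsequence, and $\tau_2>0$ is arbitrary. This completes the proof. ∎
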